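\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\IRG}{IRG}
\DeclareMathOperator{\GIRG}{GIRG}
\DeclareMathOperator{\TV}{TV}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pp}{\mathbf p}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{\bar\varepsilon}
\newcommand{\ee}{\mathrm e}

\title{Testing Thresholds for High-Dimensional\\ Geometric Inhomogeneous Random Graphs}
\author{Claude}
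\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Geometric inhomogeneous random graphs (GIRGs) combine power-law vertex weights with positions on a $d$-dimensional torus. Friedrich, G\"obel, Katzmann and Schiller showed that, for a fixed number $n$ of vertices, they converge to non-geometric inhomogeneous random graphs as $d\to\infty$. They asked at which dimension $d(n)$ the geometry becomes undetectable, and whether the weights affect the answer.

We determine this dimension for every $L_q$-norm and every power-law exponent $\beta\in(2,3)\cup(3,\infty)$. For $q<\infty$, it is of order $n^{3(3-\beta)/2}$ if $\beta<3$ and of order $\log^3 n$ if $\beta>3$. For $q=\infty$, it is $n^{(3-\beta)/2+o(1)}$ if $\beta<3$ and of order $\log^{3/2}n$ if $\beta>3$. For $q<\infty$ we prove a total variation bound for arbitrary edge probabilities. It shows that toroidal random geometric graphs of density $\Omega(1/n)\le p\le 1/2$ are indistinguishable from $G(n,p)$ once $d=\omega((np\log(1/p))^3)$, which closes the polynomial gap between the known bounds for that model.
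\end{abstract}

\section{Introduction}

Many large networks have heavy-tailed degrees and many triangles. Random graph models usually explain the first feature by vertex weights and the second by a hidden geometry. \emph{Inhomogeneous random graphs (IRGs)}~\cite{CL} use weights only, and \emph{geometric inhomogeneous random graphs (GIRGs)}~\cite{BKL} use both. Since the positions of the vertices are never observed, it is natural to ask when the graph contains any evidence of them.

The answer depends on the dimension $d$ of the hidden space. Friedrich, G\"obel, Katzmann and Schiller~\cite{FGKS} proved that GIRGs converge to IRGs when $d\to\infty$ with $n$ fixed, and that their cliques of size at least four already behave like those of IRGs when $d=\omega(\log n)$. They left open the \emph{testing threshold}, the dimension beyond which no statistic tells the two models apart. In particular, they asked whether inhomogeneous weights place it between the thresholds of sparse and of dense graphs.

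In this paper, we answer these questions. If the weights have infinite variance, the geometry stays detectable up to a polynomial dimension, long after the cliques have lost track of it.

\subsection{(Geometric) Inhomogeneous Random Graphs}

Let $V=\{1,\dots,n\}$, and let $\pp=(p_e)$ assign a probability to each pair $e=uv$ of vertices. In $\IRG(\pp)$, each pair $e$ is an edge independently with probability $p_e$.

Let $\T=\mathbb R/\Z$, and write $|z|$ for the distance from $z\in\T$ to $0$. Fix $q\in[1,\infty]$. In $\GIRG_q(\pp,d)$, the vertices receive independent uniform positions $x_v\in\T^d$. The pair $uv$ is an edge if $x_u-x_v$ lies in the centered $L_q$-ball of $\T^d$ that has volume $p_{uv}$. The two models thus have the same edge marginals. We write $\TV_q(\pp,d)$ for their total variation distance.

In the \emph{power-law model}, we fix $\beta>2$ and $\lambda,w_0>0$, draw independent weights with $\Pr[w_v>x]=(x/w_0)^{1-\beta}$ for $x\ge w_0$, and put
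\[
p_{uv}=\min\{1,\lambda w_uw_v/n\}.
\]
For $q=\infty$ this is the standard GIRG of~\cite{FGKS}. As there, we compare the two models for the same weight sequence, so a test may use the weights.

\subsection{Testing Thresholds}

Our main result is the following.

\begin{table}[h]
\centering
\caption{The testing threshold $d^*$ of the power-law model.}\label{tab}
\medskip
\begin{tabular}{lcc}
\toprule
 & $2<\beta<3$ & $\beta>3$\\
\midrule
$1\le q<\infty$ & $n^{3(3-\beta)/2}$ & $\log^3 n$\\
$q=\infty$ & $n^{(3-\beta)/2}$ & $\log^{3/2}n$\\
\bottomrule
\end{tabular}
\end{table}

\begin{theorem}\label{thm:main}
Consider the power-law model with $\beta\neq3$, and let $d^*$ be as in Table~\ref{tab}. The following limits hold in probability over the weights.
\begin{enumerate}
\item[(i)] If $d=o(d^*)$, then $\TV_q(\pp,d)\to1$. A signed or unsigned count of triangles or $4$-cycles distinguishes the models.
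\item[(ii)] If $d=\omega(d^*)$, and $q<\infty$ or $\beta>3$, then $\TV_q(\pp,d)\to0$.
\item[(iii)] If $q=\infty$, $\beta<3$ and $d\ge n^\eta d^*$ for some fixed $\eta>0$, then $\TV_\infty(\pp,d)\to0$.
\end{enumerate}
\end{theorem}

\paragraph{Transition in $\beta$.} For $\beta<3$, about
\[
N:=n^{(3-\beta)/2}
\]
vertices have weight of order $\sqrt n$, and $N$ is also the order of the clique number~\cite{FGKS}. These vertices span a dense random geometric graph. Theorem~\ref{thm:main} says that this small subgraph sets the threshold, although the graph also has hubs whose degree can far exceed $d^*$. For $\beta>3$, the threshold is set by the vertices of constant weight.

\paragraph{Transition in $q$.} For $\beta<3$, the threshold is $N^3$ under every finite norm and $N^{1+o(1)}$ under the maximum norm. It is attained by triangles in the first case and by $4$-cycles in the second.

\paragraph{Arbitrary Weights.} Part (ii) follows from two bounds that need no assumption on $\pp$. Let $h$ be the binary entropy function, and let
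\[
\cH_k=\sum_{\cC}\ \prod_{e\in\cC}h(p_e),
\]
where $\cC$ runs over the $k$-cycles of the complete graph on $V$.

\begin{theorem}\label{thm:finite}
For every $q<\infty$ there is a constant $C$ with the following property. If $d\ge\log^3n$ and $\cH_k\le\Lambda^k$ for all $k\ge4$, then
\[
\TV_q(\pp,d)\le C\Big(\sqrt{\frac{\cH_3}{d}}+\frac{\Lambda^2\log(2d)}{d}+\frac1n\Big).
\]
\end{theorem}

If all $p_e$ equal $p$, then $\cH_k\le(nh(p))^k$, which gives the next statement.

\begin{corollary}\label{cor}
Let $q<\infty$ and $\Omega(1/n)\le p\le1/2$. If $d=\omega((np\log(1/p))^3)$, then the total variation distance between $G(n,p)$ and the $L_q$ random geometric graph of density $p$ on $\T^d$ tends to $0$.
\end{corollary}

\begin{theorem}\label{thm:max}
Let $\Lambda\ge1$ satisfy $\sum_\cC\prod_{e\in\cC}p_e\le\Lambda^k$ for all $k\ge3$, where $\cC$ runs over the $k$-cycles. Then $\TV_\infty(\pp,d)\le C\Lambda^4\log^3(n)/d^2+1/n$ for an absolute constant $C$.
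\end{theorem}

\paragraph{Proof Techniques.} We replace the coordinates of the torus by independent noise one at a time, as in Lindeberg's proof of the central limit theorem. The differences of positions along a forest are independent, so a coordinate can only be noticed through cycles.

For $q<\infty$, the coordinates replaced so far hide the current one behind a noisy channel. We compare this channel to an erasure channel, which turns the cost of one step into an expected number of cycles.

For $q=\infty$ and $\beta<3$, this noise builds up too slowly, and we have to extract independent noise from the \emph{geometric} coordinates. We do so with a sampler that generates the effect of a coordinate without generating the positions. The cost of a step is then bounded by a truncated second moment, which we expand over vertex sets.

\subsection{Relation to Previous Analyses}

\paragraph{Random Geometric Graphs on the Torus.} For uniform weights and $q<\infty$, Baguley, G\"obel, Pappik and Schiller~\cite{BGPS} showed that signed triangles detect the geometry if $n^{\Omega(1)}\le d=o(n^3p^3)$. They proved indistinguishability for $d=\omega(\max\{n\log n,n^3p^2\log^6n\})$ and asked for the gap to be narrowed. Corollary~\ref{cor} matches their test up to the factor $\log^3(1/p)$.

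For $q=\infty$ and polynomial average degree, Bangachev and Bresler~\cite{BB} showed that signed $4$-cycles succeed for $d=\tilde o(np)$, and that no test does for $d=\tilde\omega(\max\{n^{3/2}p,n\})$. We adopt their statistic. They also introduced a cluster expansion for signed subgraph weights, which differs from the expansion used here.

For power-law weights, the scale $\log^{3/2}n$ was found in~\cite{FGKS} by computing the expected number of triangles. Detection in fixed dimension was studied in~\cite{MLS}.

\paragraph{Random Geometric Graphs on the Sphere.} Bubeck, Ding, Eldan and R\'acz~\cite{BDER} introduced signed triangles and found the dense threshold $n^3$. Liu, Mohanty, Schramm and Yang~\cite{LMSY} conjectured the threshold $(np\log(1/p))^3$ for all densities. After progress in~\cite{BBN,LMSY,HMS,DMSWXa}, Du, Mao, Sun, Wu and Xu~\cite{DMSWXb} proved it for $p\ge n^{-1+\Omega(1)}$. They reveal one vertex at a time and study the posterior through spherical harmonics. Our proofs do not use these results.

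\paragraph{Borrowed Tools.} The comparison with erasures is the information-percolation method of Polyanskiy and Wu~\cite{PW}; see also~\cite{AB}. Section~\ref{sec:max} uses Wolff's cluster reflection~\cite{Wolff}. The sampler in Section~\ref{sec:heavy} iterates the Karp--Luby method for sampling from a union of sets~\cite{KL}.

\subsection{Conjectures \& Future Work}

Two cases remain imprecise. First, for $q=\infty$ and $\beta<3$ we determine only the exponent of the threshold. We conjecture that its order is $N\log^{1/4}n$, because $4$-cycles occur on $\Theta(\log n)$ weight scales. Second, for $\beta=3$, Theorems~\ref{thm:finite} and~\ref{thm:max} give indistinguishability for $d=\omega(\log^6n)$ and $d=\omega(\log^{7/2}n)$, respectively, and we do not prove matching tests. It would also be interesting to let $q$ grow with $n$.

\section{Preliminaries}

Logarithms are natural and $n$ is large. The positive constants $c,C$ may change from line to line and depend only on the fixed parameters. We write $f\asymp g$ for $cg\le f\le Cg$, and a.a.s.\ for ``with probability $1-o(1)$''.

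For $e=uv$ let $z_e=x_u-x_v$. All functions that we apply to $z_e$ are even, so the orientation is irrelevant. \emph{The variables $z_e$ along a forest are independent and uniform.} For a cycle $\cC$ and bounded even functions $f_e$ on $\T^m$, we have
\begin{equation}\label{eq:cycle}
\E\prod_{e\in\cC}f_e(z_e)=\sum_{\xi\in\Z^m}\prod_{e\in\cC}\hat f_e(\xi).
\end{equation}

\subsection{Hybrid Graphs}

Call coordinate $i$ \emph{geometric} if $z_{e,i}=x_{u,i}-x_{v,i}$ for all $e=uv$. Call it \emph{decoupled} if the $z_{e,i}$ are instead independent and uniform over all pairs $e$. Let $G_m$ be the graph obtained when the first $m$ coordinates are geometric and the others are decoupled. Then $G_0$ is the IRG and $G_d$ is the GIRG, so
\begin{equation}\label{eq:hybrid}
\TV_q(\pp,d)\le\sum_{m=0}^{d-1}\TV(G_m,G_{m+1}).
\end{equation}
When bounding $\TV_q$ from above, we first round every $p_e<n^{-3}$ to $0$ and every $p_e>1-n^{-3}$ to $1$. This changes $\TV_q$ by at most $1/n$. Pairs with $p_e\in\{0,1\}$ are then ignored, and the others are called \emph{active}.

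For $q<\infty$ put $\phi(z)=(2|z|)^q-1/(q+1)$. This function has mean $0$ and variance $\sigma^2>0$, and its range is an interval of length $1$. Let $S_j$ be a sum of $j$ independent copies of $\phi(z)$, and let $P_j(y)=\Pr[S_j\le y]$. An active pair $e$ is an edge if and only if $\sum_i\phi(z_{e,i})\le t_e$, where $P_d(t_e)=p_e$. When $m$ is fixed, we write $D_e=\sum_{i\le m}\phi(z_{e,i})$ for the contribution of the first $m$ (geometric) coordinates.

\subsection{Useful Bounds}

We use the inequalities of Chernoff--Hoeffding and Berry--Esseen, and two further facts from~\cite[Chapters VII and VIII]{Petrov}. By Cram\'er's theorem, for each fixed $K$ and all large $j$,
\begin{equation}\label{eq:cramer}
\Pr[\pm S_j\ge u\sigma\sqrt j]\asymp\frac{\ee^{-u^2/2}}{1+u}\qquad\text{for }0\le u\le Kj^{1/6}.
\end{equation}
By the local limit theorem, the density of $S_j/(\sigma\sqrt j)$ converges uniformly to the normal density, provided some $S_j$ has a bounded density. This holds here by Young's inequality, since the density of $\phi(z)$ lies in $L^r$ for some $r>1$.

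For a set function $f$ on $V$ with $f(\emptyset)=1$, let $f^c(U)$ be the coefficient of $\prod_{v\in U}t_v$ in the formal series $\log\sum_Wf(W)\prod_{v\in W}t_v$. It is a fixed linear combination of the products $\prod_{W\in\cP}f(W)$ over the partitions $\cP$ of $U$. Conversely, $f(V)=\sum_\cP\prod_{U\in\cP}f^c(U)$, summed over the partitions of $V$. The next lemma combines Mayer's formula~\cite[Chapter 5]{FV} with Penrose's tree-graph inequality~\cite{Penrose}.

\begin{lemma}\label{lem:penrose}
Let $\Gamma$ be a graph on $V$. Let $\Phi\ge0$ be a set function such that $\Phi(W)$ is the product of the values of $\Phi$ on the components of $\Gamma[W]$. Then
\[
|\Phi^c(U)|\le\sum_{\cP}\operatorname{st}(\cP)\prod_{W\in\cP}\Phi(W).
\]
Here $\cP$ runs over the partitions of $U$ into connected sets, and $\operatorname{st}(\cP)$ counts the spanning trees of the graph obtained from $\Gamma[U]$ by contracting the parts.
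\end{lemma}

Next we bound the power-law probabilities by a matrix of rank one. For $\beta>3$ put $a_v=w_v\sqrt{\lambda/n}$. For $\beta<3$, round $w_v$ up to a number $\bar w_v$ of the form $2^iw_0$, and put $a_v=(\lambda\bar w_v^2/n)^{(\beta-1)/4}$. Note that
\begin{equation}\label{eq:rankone}
\sum_{k\text{-cycles }\cC}\ \prod_{uv\in\cC}a_ua_v\le\Big(\sum_va_v^2\Big)^k .
\end{equation}

\begin{lemma}\label{lem:weights}
We have $p_{uv}\le a_ua_v$. Moreover:
\begin{enumerate}
\item[(i)] If $\beta>3$, then $h(p_{uv})\le Ca_ua_v\log n$, and $\sum_va_v^2\le C$ a.a.s.
\item[(ii)] If $\beta<3$, then $h(p_{uv})\le Ca_ua_v$, $\sum_va_v^2\le N\log^2n$ a.a.s., and $\E\cH_3\le CN^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\beta>3$, use $p_{uv}\ge c/n$ and the law of large numbers. Let $\beta<3$ and $\theta=(\beta-1)/2<1$. Then $p\le p^\theta$, $h(p)\le Cp^\theta$ and $p_{uv}^\theta\le a_ua_v$. The variable $w_v^{\beta-1}$ has tail $C/x$. Truncating it at $n^2$ and applying Markov's inequality gives the bound on $\sum a_v^2$.

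Finally, extend $h$ by $0$ beyond $1$ and substitute $y=w\sqrt{\lambda/n}$. Taking the three products $y_iy_j$ as new variables, we get
\[
\E\cH_3\le CN^3\int_{(0,\infty)^3}\frac{h(y_1y_2)h(y_2y_3)h(y_1y_3)}{(y_1y_2y_3)^{\beta}}\,\mathrm dy
=\frac{CN^3}{2}\Big(\int_0^1\frac{h(p)}{p^{1+\theta}}\,\mathrm dp\Big)^3 .
\]
The last integral is finite.
\end{proof}

\begin{lemma}\label{lem:count}
Let $\sum_va_v^2\le\Lambda$ and $B\subseteq V$. Let $H$ run over the sets of $k$ pairs in which no vertex outside $B$ has degree exactly one. Then $\sum_H\prod_{uv\in H}a_ua_v\le2^{|B|}(\ee\Lambda)^k$.
\end{lemma}

\begin{proof}
Let $k\ge1$. At most $(2k-1)!!/\prod_vd_v!\le k^k/\prod_vd_v!$ graphs have the degree sequence $(d_v)$. So for every $t>0$ the sum is at most
\[
k^kt^{-2k}\prod_{v\in B}\ee^{ta_v}\prod_{v\notin B}(\ee^{ta_v}-ta_v)\le 2^{|B|}k^kt^{-2k}\ee^{t^2\Lambda},
\]
because $\ee^y\le2\ee^{y^2}$ and $\ee^y-y\le\ee^{y^2}$. Take $t^2=k/\Lambda$.
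\end{proof}

\section{Equivalence for $L_q$-norms with $1\le q<\infty$}

In this section we prove Theorem~\ref{thm:finite}.

\subsection{A Single Coordinate Behind Noise}

For $0\le\pi^-<\pi^+\le1$ define
\[
\kappa(\pi^-,\pi^+)=\frac{(\pi^+-\pi^-)^2}{\pi^+(1-\pi^-)}\in[0,1],
\]
and put $\kappa=0$ if $\pi^-=\pi^+$.

\begin{lemma}\label{lem:erasure}
Let $\pi_e:\T\to[\pi_e^-,\pi_e^+]$ be even, and let $\kappa_e=\kappa(\pi_e^-,\pi_e^+)$. Given independent uniform $x_v\in\T$, let the $Y_e$ be independent bits with means $\pi_e(z_e)$. Then the law of $(Y_e)$ is within total variation distance $(\sum_\cC\prod_{e\in\cC}\kappa_e)^{1/2}$ of the product of its marginals. Here $\cC$ runs over all cycles.
\end{lemma}

\begin{proof}
Put $r_e(s)=(1-s)\pi_e^-+s\pi_e^+$. We generate $Y_e$ in two steps. First draw a bit $B_e$ whose mean $s$ satisfies $r_e(s)=\pi_e(z_e)$. Then draw $Y_e$ with mean $r_e(B_e)$.

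Let $\operatorname{kl}$ be the binary relative entropy. We claim that $\operatorname{kl}(r_e(s)\|r_e(s'))\le\kappa_e\operatorname{kl}(s\|s')$. Both sides vanish to first order at $s=s'$. Their second derivatives in $s$ satisfy the same inequality, since $r_e(s)\ge s\pi_e^+$ and $1-r_e(s)\ge(1-s)(1-\pi_e^-)$. This proves the claim. In terms of mutual information, it gives $I(Y_e;U)\le\kappa_eI(B_e;U)$ for every family $U$ of bits belonging to other pairs.

Let $\mathcal D(\cdot)$ be the relative entropy of a family of bits with respect to the product of its marginals. Then
\[
\mathcal D(U,Y_e)=\mathcal D(U)+I(Y_e;U)\le(1-\kappa_e)\mathcal D(U)+\kappa_e\mathcal D(U,B_e).
\]
Applying this to each pair in turn gives $\mathcal D(Y)\le\E\,\mathcal D((B_e)_{e\in H})$, where $H$ contains each $e$ independently with probability $\kappa_e$. The bits $B_e$ on a spanning forest of $H$ are independent, and each further edge adds at most $\log2$. So $\mathcal D((B_e)_{e\in H})$ is at most the number of cycles of $H$. Pinsker's inequality finishes the proof.
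\end{proof}

Fix $m$, let $j=d-m-1$, and condition on the first $m$ coordinates. Given coordinate $m+1$, the edges are independent with probabilities $P_j(t_e-D_e-\phi(z_{e,m+1}))$. Put $\kappa_j(y)=\kappa(P_j(y-1),P_j(y+1))$. Lemma~\ref{lem:erasure} and Jensen's inequality give
\begin{equation}\label{eq:step}
\TV(G_m,G_{m+1})^2\le\sum_\cC\E\prod_{e\in\cC}\kappa_j(t_e-D_e).
\end{equation}

\subsection{Bounds on the Contribution of a Cycle}

\begin{lemma}\label{lem:local}
There is a constant $s_0>0$ such that, for every cycle $\cC$, all $y_e\in\mathbb R$ and all $|s_e|\le s_0$,
\[
\Pr\big[|D_e-y_e|\le1\text{ for all }e\in\cC\big]\le\prod_{e\in\cC}\frac{C}{\sqrt{m+1}}\exp\Big(-s_ey_e+\frac{m\sigma^2s_e^2}2+Cm|s_e|^3\Big).
\]
A single factor of this product also bounds $\Pr[|S_m-y_e|\le1]$.
\end{lemma}

\begin{proof}
Let $\zeta=s+\mathrm i\theta$ with $|s|,|\theta|\le s_0\le1$. The zeroth Fourier coefficient of $\ee^{\zeta\phi}$ is $1+\sigma^2\zeta^2/2+O(|\zeta|^3)$, and the other coefficients have $\ell^2$-norm $O(|\zeta|)$. If $s_0$ is small, the $\ell^3$-norm of all the coefficients is therefore at most $\exp(\sigma^2s^2/2+C|s|^3-\sigma^2\theta^2/4)$.

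The Fej\'er kernel $\chi(y)=C\int_{-s_0}^{s_0}(1-|\theta|/s_0)\ee^{\mathrm i\theta y}\,\mathrm d\theta$ is non-negative, and it is at least $3$ on $[-1,1]$ if $C$ is large. So the function $f_e=\ee^{s_e(D_e-y_e)}\chi(D_e-y_e)$ on $\T^m$ dominates the indicator of $|D_e-y_e|\le1$. It is an integral of tensor powers of $\ee^{\zeta\phi}$. By Minkowski's inequality and $\int_{-s_0}^{s_0}\ee^{-m\sigma^2\theta^2/4}\,\mathrm d\theta\le C/\sqrt{m+1}$, the norm $\|\hat f_e\|_3$ is at most the stated factor.

By~\eqref{eq:cycle} and H\"older's inequality, $\E\prod_ef_e\le\prod_e\|\hat f_e\|_{|\cC|}\le\prod_e\|\hat f_e\|_3$. The last claim follows from $\E f_e=\hat f_e(0)$.
\end{proof}

\begin{lemma}\label{lem:cyclecost}
If $d\ge\log^3n$, then every cycle $\cC$ of active pairs satisfies
\[
\E\prod_{e\in\cC}\kappa_j(t_e-D_e)\le\prod_{e\in\cC}\frac{Ch(p_e)}{\sqrt{(j+1)d}}.
\]
\end{lemma}

\begin{proof}
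Fix $e$ and put $t=t_e$, $u=|t|/(\sigma\sqrt d)$ and $s=t/(\sigma^2d)$. Since $e$ is active, Hoeffding's inequality gives $u\le C\sqrt{\log n}\le Cd^{1/6}$. Hence $d|s|^3\le C$, and~\eqref{eq:cramer} gives
\begin{equation}\label{eq:entropy}
(1+u)\ee^{-u^2/2}\le Ch(p_e).
\end{equation}
We use Lemma~\ref{lem:local} with the parameter $s\pm s_0/(2\sqrt{m+1})$, where the sign is that of $y-mt/d$. The factor for $e$ at the point $y$ is then at most
\[
Q_m(y):=\frac{C}{\sqrt{m+1}}\exp\Big(-sy+\frac{m\sigma^2s^2}{2}-\frac{c|y-mt/d|}{\sqrt{m+1}}\Big).
\]

To bound $\kappa_j(y)$, put $\pi^\pm=P_j(y\pm1)$ and $b=|y-jt/d|/\sqrt{j+1}$. We have $\pi^+-\pi^-\le Q_j(y)$, and we claim that
\begin{equation}\label{eq:hazard}
\frac{\pi^+-\pi^-}{\pi^+(1-\pi^-)}\le\frac{C(1+u)(1+b)^3}{\sqrt{j+1}}.
\end{equation}
The left side is at most $2$, which suffices if $j$ is bounded or $b>j^{1/6}$. Otherwise $u':=|y|/(\sigma\sqrt j)\le u\sqrt{j/d}+Cb\le Cj^{1/6}$. Lemma~\ref{lem:local} with the parameter $y/(\sigma^2j)$ bounds the numerator by $Cj^{-1/2}\ee^{-u'^2/2}$. By~\eqref{eq:cramer}, the denominator is at least $P_j(y)(1-P_j(y))\ge c\,\ee^{-u'^2/2}/(1+u')$. This proves~\eqref{eq:hazard}.

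After decreasing $c$ in the definition of $Q_j$, we obtain $\kappa_j(y')\le C(1+u)Q_j(y)/\sqrt{j+1}$ whenever $|y'-y|\le1$. We now split the expectation according to the integers nearest to the $D_e$. By Lemma~\ref{lem:local}, it is at most the product over $e\in\cC$ of
\[
\frac{C(1+u)}{\sqrt{j+1}}\sum_{y\in\Z}Q_m(y)Q_j(t-y)
\le\frac{C(1+u)\ee^{-u^2/2}}{\sqrt{j+1}}\cdot\frac{\min\{\sqrt{m+1},\sqrt{j+1}\}}{\sqrt{(m+1)(j+1)}}.
\]
Here we used $-st+(m+j)\sigma^2s^2/2\le-u^2/2$. Since $\max\{m,j\}+1\ge d/2$, the lemma follows from~\eqref{eq:entropy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
By~\eqref{eq:hybrid}, \eqref{eq:step} and Lemma~\ref{lem:cyclecost},
\begin{equation}\label{eq:master}
\TV_q(\pp,d)\le\frac1n+\sum_{j=1}^d\Big(\sum_{k\ge3}\cH_k\Big(\frac{C}{\sqrt{jd}}\Big)^k\Big)^{1/2}.
\end{equation}
We may assume $C\Lambda\le\sqrt d/2$, as the claim is trivial otherwise. Then the $j$-th term is at most $C\sqrt{\cH_3}(jd)^{-3/4}+C\Lambda^2/(jd)$. Summing over $j$ gives the theorem.
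\end{proof}

\begin{remark}
Theorem~\ref{thm:finite} also holds for GIRGs with temperature, and indeed whenever the connection probability of each pair is a non-increasing function of its distance. Here $p_e$ denotes the marginal probability. Such a graph is a threshold graph with independent random radii, so we can average~\eqref{eq:master}, using the concavity of $h$ and of the square root.
\end{remark}

\section{A First Bound for the $L_\infty$-norm}\label{sec:max}

For $q=\infty$ put $\eps_e=1-p_e^{1/d}$, and let $J_e$ be the arc of length $\eps_e$ centered at $1/2$. Coordinate $i$ \emph{cuts} $e$ if $z_{e,i}\in J_e$. A pair is an edge if and only if no coordinate cuts it. By inclusion--exclusion and independence on forests, one geometric coordinate satisfies
\begin{equation}\label{eq:survive}
\Pr[\text{no edge of }\cC\text{ is cut}]=\prod_{e\in\cC}(1-\eps_e)+(-1)^{|\cC|}\Big(\Pr[\text{all of }\cC\text{ is cut}]-\prod_{e\in\cC}\eps_e\Big).
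\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Active pairs have $\eps_e\le\eps:=3\log(n)/d$. We may assume that $\Lambda^4d\eps^3$ is small, and then so is $\Lambda\eps$. Fix $m$. Condition on all coordinates except $m+1$, and let $M$ be the set of active pairs that they do not cut. Let $x_v\in\T$ be the positions in coordinate $m+1$, and let $\theta\in\T$ be uniform and independent. For $e=uv\in M$ put
\[
F_e=\mathbf 1[x_u-x_v\in J_e],\qquad F_e^*=\mathbf 1[x_u+x_v-\theta\in J_e],
\]
and let $\Gamma$ consist of the $e\in M$ with $F_e=1$ or $F_e^*=1$. Applying the reflection $x\mapsto\theta-x$ to one end of $e$ swaps $F_e$ and $F_e^*$. Applying it to both ends preserves them. In particular, reflections preserve $\Gamma$.

Fix $e=uv$, and reflect the component of $v$ in $\Gamma-e$. This map preserves the law of $(x,\theta)$ and all $F_f$ with $f\ne e$. It turns $F_e$ into $F_e^*$ unless $e$ lies on a cycle of $\Gamma$. Moreover, $F_e^*$ is independent of $x$. So replacing $F_e$ by an independent bit changes the law of $F$ by at most $\sum_{\cC\ni e}\Pr[\cC\subseteq\Gamma]$ in total variation. Replacing the pairs one by one gives
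\[
\TV(G_m,G_{m+1})\le\sum_\cC|\cC|\,\Pr[\cC\subseteq M]\,\Pr[\cC\subseteq\Gamma\mid\cC\subseteq M].
\]

For a $k$-cycle the last factor is at most $(2\eps)^{k-1}$. For a triangle it is at most $C\eps^3$. Indeed, with $y_v=x_v-\theta/2$, each edge $uv$ of $\Gamma$ forces $y_u=1/2\pm y_v+O(\eps)$. Going around a triangle forces $2y_v=1/2+O(\eps)$.

No triangle can be cut entirely, so the left side of~\eqref{eq:survive} is at most $(1+C\eps^3)\prod_e(1-\eps_e)$ for every cycle. Hence $\Pr[\cC\subseteq M]\le C\prod_{e\in\cC}2p_e$. Altogether,
\[
\TV(G_m,G_{m+1})\le C\Lambda^3\eps^3+C\sum_{k\ge4}k(2\Lambda)^k(2\eps)^{k-1}\le C\Lambda^4\eps^3,
\]
and~\eqref{eq:hybrid} completes the proof.
\end{proof}

\section{Equivalence for the $L_\infty$-norm with Heavy Tails}\label{sec:heavy}

For $\beta<3$, Theorem~\ref{thm:max} only applies from $d=N^{2+o(1)}$ on. We now prove Theorem~\ref{thm:main}(iii). By Theorem~\ref{thm:max} and Lemma~\ref{lem:weights}, we may assume $Nn^\eta\le d\le n^2$ and $\eta\le1$. Put
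\[
\ell=\log n,\quad\Lambda=N\ell^2,\quad\Delta=\lceil\Lambda n^{\eta/4}\rceil,\quad\eps=\frac{8\ell}d,\quad\beps=\frac{\ell^3}d,\quad\delta=\Lambda\eps,\quad K=\Big\lceil\frac{100}\eta\Big\rceil .
\]
Then $\delta\le\Delta\beps\le n^{-\eta/2}$. We write $L$ for any factor of the form $\ell^{O(1)}$.

We condition on the rounded weights, assume $\sum a_v^2\le\Lambda$, and number the vertices so that $a_1\le\dots\le a_n$. A pair $vu$ with $v<u$ is an \emph{upward} pair of $v$. If it is active, then $a_va_u\le4$, and so $a_v\le2$.

For active $e$ put $g_e=\eps/\eps_e$, so that $1\le g_e\le16\ell/\log(1/p_e)$. For the other pairs put $g_e=0$. The exact weights are still random, and the $\log w_v$ are independent with bounded densities. Active pairs have $\log(1/p_e)\ge n^{-3}$. Integrating out one leaf at a time therefore gives
\begin{equation}\label{eq:g}
\E\prod_{e\in T}g_e\le(C\ell^2)^{|E(T)|}\qquad\text{for every forest }T.
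\end{equation}

Fix $m$. We will show that, on average over the exact weights,
\begin{equation}\label{eq:goal}
\E\,\TV(G_m,G_{m+1})\le L\eps\sqrt\delta .
\end{equation}
Together with~\eqref{eq:hybrid} and Markov's inequality, this proves Theorem~\ref{thm:main}(iii). As $\eps^2\delta\ge n^{-6}$, events of probability $O(n^{-10})$ are negligible.

Among the coordinates other than $m+1$, we set aside $j=\lceil d/\ell\rceil$ as a \emph{reserve}. The \emph{mask} $M$ is the graph of active pairs that none of the remaining $d-j-1$ coordinates cuts. The reserve will supply the noise that hides coordinate $m+1$.

\subsection{Bounds on the Mask}

\begin{lemma}\label{lem:mask}
For all values of the exact weights there is an event $\cE$ of probability $1-O(n^{-10})$ on which every vertex has fewer than $\Delta$ upward edges in $M$, and such that every graph $H$ satisfies
\[
\Pr[H\subseteq M,\ \cE]\le\prod_{uv\in H}Ca_ua_v .
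\]
\end{lemma}

\begin{proof}
Call two vertices \emph{separated} if they are within distance $\eps$ in at most $\ell^2$ of the geometric coordinates that define $M$. By the Chernoff bound, all pairs are separated with probability $1-O(n^{-10})$.

Reveal the vertices from $n$ down to $1$. Let $S$ be a set of at most $\Delta$ pairwise separated vertices above $v$ that form active pairs with $v$. A geometric coordinate cuts both $vu$ and $vu'$ with probability at most $\eps$, and only if $u$ and $u'$ are within distance $\eps$ in it. A decoupled coordinate does so with probability at most $\eps^2$. By Bonferroni's inequality in each coordinate, the conditional probability that $M$ joins $v$ to all of $S$ is at most
\[
\exp\Big(-(d-j-1)\sum_{u\in S}\eps_{vu}+|S|^2(\eps\ell^2+d\eps^2)\Big)\le\prod_{u\in S}Cp_{vu}\le\prod_{u\in S}Ca_va_u.
\]
Since $\sum_{u>v}a_va_u\le\Lambda$, these bounds sum to at most $(C\Lambda)^\Delta/\Delta!\le2^{-\Delta}$ over all $S$ of size $\Delta$. Let $\cE$ be the event that all pairs are separated and all upward degrees are below $\Delta$. Multiplying the conditional bounds over $v$ gives the claim.
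\end{proof}

In particular, since $(\sum_va_v)^2\le n\Lambda$,
\begin{equation}\label{eq:paths}
\E[\text{number of paths with $K$ edges in }M;\ \cE]\le Cn\Lambda^K .
\end{equation}

\subsection{Extracting Noise from a Geometric Coordinate}

\begin{lemma}\label{lem:noise}
With probability $1-O(n^{-10})$, the mask has the following property. The set of mask edges cut by one further coordinate can be generated jointly with side information, which designates some edges as \emph{free}, such that:
\begin{enumerate}
\item[(i)] given the side information, the free edges are cut independently with probabilities $\eps_e/\beps$, and the status of every other edge is determined;
\item[(ii)] every $e\in M$ is free with probability at least $\beps/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a decoupled coordinate, make each edge free independently with probability $\beps$, and cut only free edges. Now consider a geometric coordinate.

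\emph{The sampler.} A \emph{query} $(v,u,I)$ with $v<u$ asks whether $x_v-x_u$ lies in the arc $I$. We start with one query $(v,u,J_{vu})$ for each edge of $M$, and we process the vertices in increasing order. At the turn of $v$, all open queries involve only vertices from $v$ on. Let $I_u$ be the union of the arcs of the queries $(v,u,\cdot)$. The vertex $v$ \emph{picks} at most one pair $(u,\zeta)$, in one of two mutually exclusive ways.
\begin{itemize}
\item A \emph{genuine} pick $(u,\zeta)$ occurs with density $1$ for each $u$ and each $\zeta\in I_u$.
\item For each upward edge $e=vu\in M$, a \emph{dummy} pick of $u$ and a uniform $\zeta\in J_e$ occurs with probability $\beps-\eps_e$.
\end{itemize}
If $v$ picks nothing, all its queries are answered ``no''. Otherwise we substitute $x_v=x_u+\zeta$. This answers the queries $(v,u,\cdot)$. It turns each other query $(v,u',\cdot)$ into a query between $u$ and $u'$, which is passed on and answered recursively. The resulting answers are returned to the queries of $v$, with two exceptions. If the pick was a dummy, or if some query $(v,u',\cdot)$ with $u'<u$ received ``yes'', then all queries of $v$ are answered ``no''.

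The answers have the same joint law as for independent uniform positions. Indeed, by downward induction we may suppose that the remaining queries are answered from uniform positions $x_{v+1},\dots,x_n$. Given these, $(u,\zeta)\mapsto x_u+\zeta$ is a measure-preserving bijection from the genuine picks that meet no exception onto the set of positions $x_v$ for which some query of $v$ has the answer ``yes''.

\emph{Clusters.} Joining each vertex to the vertex it has picked defines \emph{clusters}. The largest vertex of a cluster is its \emph{leader}. An open query joins the leaders of the clusters that contain the ends of its original mask edge. The picks fix the relative positions within a cluster. Each picked $\zeta$ lies in the arc of some query, so each cluster is spanned by a tree of $M$ whose edges have differences within $\eps/2$ of $1/2$.

We \emph{stop} before the turn of $v$ if some cluster contains a path of $M$ with $K$ edges, or if queries join $v$ to more than $\Delta$ vertices. In that case we answer the open queries from fresh uniform positions. As long as we do not stop, all arcs lie within $O(\eps)$ of $\{0,1/2\}$, so $I_u$ has measure at most $\beps$. Thus $v$ picks a given $u$ with probability at most $2\beps$, and picks nothing with probability at least $1-2\Delta\beps\ge1/2$. In particular, the sampler is well defined.

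For every vertex set $W$ of bounded size and from any moment on, we have
\begin{equation}\label{eq:merge}
\Pr[\text{at least $r$ mergers occur between clusters that meet }W]\le C\beps^{\,r}.
\end{equation}
To see this, consider the turns at which the leader of such a cluster either picks nothing or picks the leader of another such cluster. There are at most $|W|$ of them, and each is a merger with conditional probability at most $4|W|\beps$.

\emph{Stopping is unlikely.} We average over the mask on $\cE$. By~\eqref{eq:paths} and~\eqref{eq:merge}, a long path stops the sampler with probability at most $Cn(\Lambda\beps)^K\le n^{-40}$.

Now let $k=2K$. Suppose that no cluster contains a long path at the turn of $v$, and that queries join $v$ to distinct vertices $u_1,\dots,u_k$. Then $M$ contains a tree consisting of $v$, the leaves $u_1,\dots,u_k$, and $r=O(1)$ further vertices $t<v$ of degree at least two, all lying in the clusters of $v,u_1,\dots,u_k$. In this tree $\deg v+\sum_t(\deg t-2)=k$. Since $a_t\le a_v\le a_{u_i}$, the bound of Lemma~\ref{lem:mask} for it is at most $C\prod_ia_{u_i}^2\prod_ta_t^2$. By~\eqref{eq:merge}, the expected number of such tuples $(u_1,\dots,u_k)$ is at most $C\sum_r\Lambda^{k+r}\beps^{\,r}\le C\Lambda^k$. So the second rule stops the sampler with probability at most $Cn(\Lambda/\Delta)^k\le n^{-40}$. By Markov's inequality, we may assume that the stopping probability given $M$ is at most $n^{-10}$.

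\emph{Parallel queries are unlikely.} For an active pair $v<u$ and $1\le r\le2K$, let $Y_r$ count the paths of $M$ from $v$ to $u$ with $r$ inner vertices, all below $v$. Consider a union of $k$ such paths. Its inner vertices $t$ have degree at least two, and it stays connected when $u$ is deleted. Hence $\deg u\le\deg v+\sum_t(\deg t-2)$. As $a_t\le a_v\le2$ and $a_va_u\le4$, the bound of Lemma~\ref{lem:mask} for the union is at most $C\prod_ta_t^2$. Therefore $\E[Y_r^k;\cE]\le C\Lambda^{rk}$, and we may assume $Y_r\le\Delta^r$ for all $v,u,r$.

A second query between the ends of an edge $vu\in M$ at the turn of $v$ requires such a path together with $r$ mergers. By~\eqref{eq:merge}, this has probability at most $C\sum_r(\Delta\beps)^r=o(1)$ given $M$.

\emph{Free edges.} Say that $v$ \emph{selects} its upward edge $e=vu\in M$ if it picks $(u,\zeta)$ with $\zeta\in J_e$. At the turn of $v$ this has probability $\beps$. The course of the sampler does not depend on whether picks are genuine. So, given all picked pairs, the selections are genuine independently with probabilities $\eps_e/\beps$. Call $e=vu$ \emph{free} if
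\begin{itemize}
\item the sampler never stops,
\item $v$ selects $e$, and the query of $e$ is its only query to $u$, and
\item for no other query $(v,u',\cdot)$ do the clusters of $u$ and $u'$ ever merge.
\end{itemize}
This depends only on the picked pairs. If $e$ is free, then all other queries of $v$ are answered ``no'' in any case, and $e$ is cut exactly if the pick is genuine. No other answer depends on whether this pick is genuine, because the query of $e$ was not passed on by an earlier vertex.

Let the side information be all the randomness, except whether the selections of free edges are genuine. Then (i) holds. By~\eqref{eq:merge} with $W=\{u,u'\}$, the edge $e$ is free with probability at least $(1-o(1))\beps(1-C\Delta\beps)-n^{-10}\ge\beps/2$.
\end{proof}

We apply the lemma independently to each reserve coordinate. By the Chernoff bound, with probability $1-O(n^{-10})$ every mask edge is free at least $\ell^2/4$ times. Given $M$ and all side information, the mask edges then survive the reserve \emph{independently}, with probabilities
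\begin{equation}\label{eq:rho}
\rho_e\le(1-\eps_e/\beps)^{\ell^2/4}\le\ee^{-2/g_e}.
\end{equation}

\subsection{Characterizing the Typical Cut Graph}

Let $F\subseteq M$ be the set of edges cut by the geometric coordinate $m+1$. Pairs with $p_e$ close to $1$ receive little noise and need special care. Call an active pair $uv$ \emph{thin} if $p_{uv}\ge1/2$. Then $1/2\le a_ua_v\le4$. All other pairs have $g_e\le C\ell$. Call a subgraph of $M$ \emph{tame} if the following hold.
\begin{enumerate}
\item[(T1)] It is bipartite and has no path with $K$ edges.
\item[(T2)] Every vertex has at most $K$ upward edges, and every vertex with $a_v\le\ell$ has at most $K$ thin edges.
\item[(T3)] Every subtree $R$ with $5\le|V(R)|\le K^2$ satisfies $\prod_{e\in R}g_e^2\le\eps^{-3}\delta^{|V(R)|-1}\prod_{v\in V(R)}a_v^{-2}$.
\end{enumerate}
Subgraphs and disjoint unions of tame graphs are tame.

\begin{lemma}\label{lem:tame}
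On average over the exact weights, $\Pr[F\text{ is not tame}]\le L\eps^2\delta$.
\end{lemma}

\begin{proof}
Odd cycles of length at most $K$ cannot be cut entirely. So by~\eqref{eq:paths}, (T1) fails with probability $O(n^{-10})$. A vertex with $a_v\le\ell$ lies in at most $4\ell^2\Lambda\le\Delta$ thin pairs. Hence (T2) fails on $\cE$ with probability at most $2n(\Delta\eps)^K$.

For (T3), consider the sum of
\[
\eps^{1-|V(R)|}\prod_{e\in R}g_e^2\prod_{v\in V(R)}\frac{a_v^2}{\Lambda}
\]
over all trees $R\subseteq F$ with at most $K^2$ vertices. Since $\Pr[R\subseteq F]\le\prod_{e\in R}\eps/g_e$, its expectation is at most $L$ by~\eqref{eq:g}. A tree that violates (T3) contributes at least $1/(\eps^2\delta)$, so Markov's inequality applies.
\end{proof}

Recall that the \emph{$2$-core} of a graph is its largest subgraph of minimum degree at least two.

\begin{lemma}\label{lem:stable}
Let $H\subseteq M$ have $k$ vertices and a tame $2$-core. Then $H$ contains a forest $T_0$, with vertex-disjoint subtrees $T_1,\dots,T_r$ for some $r\ge0$, such that
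\[
\prod_{e\in H}2g_e\le L^k\prod_{e\in T_0}g_e^3\ \prod_{i=1}^r\Big(\Lambda^{-4}\prod_{v\in V(T_i)}\Lambda a_v^2\Big).
\]
\end{lemma}

\begin{proof}
Let $Q$ be a component of the graph formed by the thin edges of the core. Put $\alpha=\max_{v\in V(Q)}a_v$ and $A=\Lambda/\alpha^2$. Then $\alpha^2\ge1/2$ and $1\le A\le2\Lambda$. By (T1), $Q$ is bipartite and has bounded diameter. So it has a \emph{heavy} side on which $a_v\asymp\alpha$ and a \emph{light} side on which $a_v\asymp1/\alpha$. By (T2), a light vertex $v$ has degree $s_v\le K$ in $Q$.

For a light vertex $v$, let $e_v$ be its edge in $Q$ with the largest value $g_e$. Let $X_v$ be the product of the values of its edges, omitting the three largest. The edges $e_v$ form a forest, which we extend to a spanning tree $T_Q$ of $Q$. Then
\[
\prod_{e\in Q}g_e\le\prod_{e\in T_Q}g_e^3\prod_{v\text{ light}}X_v .
\]
If all $s_v\le3$, the last product is $1$. Otherwise we call $Q$ \emph{special}, and we claim that
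\begin{equation}\label{eq:special}
\prod_{v\text{ light}}X_v\le C^{|V(Q)|}\Lambda^{-4}\prod_{v\in V(Q)}\Lambda a_v^2 .
\end{equation}

Let $s_v\ge4$, and let $S$ be a set of at most $s_v-4$ other light vertices. The edges at $v$ and the edges $e_t$ with $t\in S$ form a forest. Let $R$ be a minimal subtree of $Q$ that contains it. Then $5\le|V(R)|\le K^2$, and all light leaves of $R$ lie in $S$. The number of heavy vertices of $R$ exceeds the number of light ones by
\[
1+\sum_{t\text{ light}}(\deg_Rt-2)\ge s_v-1-|S|\ge3 .
\]
So (T3) gives $\prod_{e\in R}g_e^2\le C\eps^{-3}\delta^4\alpha^{-6}=C\delta A^3\le A^3$. In particular,
\begin{equation}\label{eq:wild}
X_v\,g_{e_v}\prod_{t\in S}g_{e_t}\le A^{3/2}.
\end{equation}

Taking $S=\emptyset$ shows that $X_v\le A^{3/2}$ always. Call $v$ \emph{wild} if $X_v>A$. Suppose there are wild vertices, and let $v$ be one of the largest degree $s$. Every wild vertex $t$ has $g_{e_t}>A^{1/(s-3)}$. If there were $s-3$ wild vertices, we could make the left side of~\eqref{eq:wild} exceed $A^2$. So there are at most $s-4$.

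Let $Q$ have $k_1$ light and $k_2\ge4$ heavy vertices. Since $s\le k_2$, we obtain $\prod_vX_v\le A^{k_1}A^{(k_2-4)/2}\le A^{k_1}\Lambda^{k_2-4}$. This implies~\eqref{eq:special}, because $\Lambda a_v^2\ge cA$ on the light side and $\Lambda a_v^2\ge c\Lambda$ on the heavy side.

Finally, let $T_0$ consist of all trees $T_Q$ and all edges outside the core. The latter are bridges, so $T_0$ is a forest. Let the $T_i$ be the trees of the special components. By (T2), $H$ has at most $(K+1)k$ edges. So the factors $2$ and the non-thin edges contribute at most $L^k$.
\end{proof}

\subsection{Bounding the Second Moment}

Condition on the exact weights, the mask and the side information, and assume $\cE$ and~\eqref{eq:rho}. In $G_m$, the mask edges are present independently with probabilities $\rho_e(1-\eps_e)$. In $G_{m+1}$, given $F$, these probabilities are $\rho_e(1-F_e)$, where $F_e=\mathbf1[e\in F]$. Let $R_F$ be the density of the second law with respect to the first. In $L^2$ of the first law,
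\[
\langle R_F,R_{F'}\rangle=\prod_{e\in M}(1+f_e),\qquad f_e=\gamma_e(F_e-\eps_e)(F'_e-\eps_e),
\]
where, by~\eqref{eq:rho},
\[
\gamma_e=\frac{\rho_e}{(1-\eps_e)(1-\rho_e(1-\eps_e))}\le\frac{2\rho_e}{1-\rho_e}\le g_e .
\]

Let $F'$ be an independent copy of $F$. Outside $F\cap F'$ we have $|f_e|\le\eps$. Given the positions underlying $F$ and $F'$, define independent variables $b_e$ with means $f_e$ as follows. For $e\in F\cap F'$ put $b_e=f_e$. For the other edges, put $b_e=\operatorname{sign}f_e$ with probability $|f_e|$, and $b_e=0$ otherwise. Let $\Gamma$ consist of $F\cap F'$ and all edges with $b_e\ne0$. The triples $(F_e,F'_e,b_e)$ are independent along forests, and
\[
\E b_e=0,\qquad\Pr[e\in\Gamma]\le4\eps^2,\qquad\Pr[e\in F\cap F']=\eps^2/g_e^2 .
\]
For $W\subseteq V$ define
\[
\Phi(W)=\mathbf 1\big[\text{the $2$-core of }(F\cap F')[W]\text{ is tame}\big]\prod_{e\in M[W]}(1+b_e),\qquad Z(W)=\E\,\Phi(W).
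\]

Let $\pi$ be the conditional probability that $F$ is not tame, and let $R'=\E[R_F;F\text{ tame}]$. Then $R'$ has mean $1-\pi$, and $\|R'\|_2^2\le Z(V)$. So the conditional distance between $G_m$ and $G_{m+1}$ is at most
\begin{equation}\label{eq:tv}
\pi+\|R'-1\|_2\le\pi+\sqrt{Z(V)-1+2\pi}.
\end{equation}

If $v$ has degree at most one in $M[W]$, then $v$ is not in the $2$-core, and $Z(W)=Z(W\setminus\{v\})$. So if $v$ has degree at most one in $M[U]$, the generating polynomial of $Z$ on the subsets of $U$ has the factor $1+t_v$. Hence, for $|U|\ge2$, we have $Z^c(U)=0$ unless $M[U]$ has minimum degree at least two. Since $Z^c(\{v\})=1$, it follows that
\[
Z(V)\le\ee^\Sigma,\qquad\text{where }\Sigma=\sum_{|U|\ge3}|Z^c(U)|.
\]
A total variation distance is at most $1$, so~\eqref{eq:tv} bounds the conditional distance by $C\sqrt{\Sigma+\pi}$. By Jensen's inequality and Lemma~\ref{lem:tame}, the next lemma implies~\eqref{eq:goal} and completes the proof of Theorem~\ref{thm:main}(iii).

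\begin{lemma}
The expectation of $\Sigma$, restricted to the event that $\cE$ and~\eqref{eq:rho} hold, is at most $L\eps^2\delta$.
\end{lemma}

\begin{proof}
If $M[U]$ is a triangle, it is never cut entirely. So the indicator in $\Phi$ equals $1$, and $Z^c(U)=Z(U)-1=\prod_e\gamma_e\eps_e^2\le\eps^6$. By Lemma~\ref{lem:mask}, triangles contribute at most $C\Lambda^3\eps^6\le\eps^2\delta$.

Let $|U|=k\ge4$. The values of $\Phi$ on disjoint sets are independent, so $Z^c(U)=\E\,\Phi^c(U)$. Also, $\Phi$ factorizes over the components of $\Gamma$, so Lemma~\ref{lem:penrose} applies.

Take a partition $\cP$ with a non-zero term and a spanning tree of the contracted graph. Apply Lemma~\ref{lem:stable} to $(F\cap F')[W]$ for each part $W$. Let $T_0$ be the union of the resulting forests, let $T_1,\dots,T_r$ be all the resulting subtrees, and put $B=\bigcup_{i\ge1}V(T_i)$. Extend $T_0$ to a spanning tree of $\Gamma[W]$ in each part, and join the parts along the contracted tree. This gives a spanning tree $T$ of $\Gamma[U]$. Given $T$, there are at most $4^k$ possibilities for $\cP$, the contracted tree and $T_0$. Moreover,
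\[
\prod_{W\in\cP}\Phi(W)\le L^k\,2^Y\,\Lambda^{-4r}\prod_{e\in T_0}g_e^3\prod_{v\in B}\Lambda a_v^2,
\]
where $Y$ counts the edges of $M[U]$ outside $T$ and outside $F\cap F'$ that have $b_e=1$.

Given the positions, each edge counts towards $Y$ with probability at most $\eps^2$, and $M[U]$ has at most $\Delta k$ edges. So $2^Y$ has conditional mean at most $\ee^k$. The probability that $T\subseteq\Gamma$ and $T_0\subseteq F\cap F'$ is at most $(4\eps^2)^{k-1}\prod_{e\in T_0}g_e^{-2}$. Therefore
\begin{equation}\label{eq:omega}
|Z^c(U)|\le L^k\eps^{2k-2}\sum_{T,\,T_1,\dots,T_r}\Lambda^{-4r}\prod_{e\in T}g_e\prod_{v\in B}\Lambda a_v^2,
\end{equation}
where $T$ runs over the spanning trees of $M[U]$ and $\{T_1,\dots,T_r\}$ over the sets of disjoint subtrees of $T$.

We sum~\eqref{eq:omega} over all $U$ of size $k$ for which $M[U]$ has minimum degree at least two, keeping $r$ and $b=|B|$ fixed. Form $H\subseteq M[U]$ from $T$ by deleting the edges of $T_1,\dots,T_r$ and adding a second edge at each leaf of $T$ outside $B$. Every vertex of $U\setminus B$ has degree at least two in $H$. The number of edges of $H$ is at most
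\[
(k-1)-(b-r)+(k-b)=2(k-b)+r-1 .
\]
The pair $(B,H)$ determines $U$ and leaves at most $C^kk^b$ choices for $T$ and the $T_i$.

We now take expectations with Lemma~\ref{lem:mask} and~\eqref{eq:g}, and sum over $H$ with Lemma~\ref{lem:count}. We then use $\sum_{|B|=b}\prod_{v\in B}\Lambda a_v^2\le\Lambda^{2b}/b!$ and $k^b/b!\le\ee^k$. The result is at most
\[
L^k\eps^{2k-2}\Lambda^{-4r}\Lambda^{2(k-b)+r-1}\Lambda^{2b}=L^k\eps^{2k-2}\Lambda^{2k-3r-1}.
\]
For $r\ge1$ this is at most $L^k\eps^2\delta^{2k-4}$. For $r=0$ it is at most $\eps^{-2}(L\delta^2)^k$, which sums to $O(n^{-10})$ over $k>K$.

It remains to treat $r=0$ and $4\le k\le K$. Now each $U$ has boundedly many trees $T$, and we let $H$ be an edge-minimal spanning subgraph of $M[U]$ of minimum degree at least two. Every edge of $H$ has an end of degree two. If at least two vertices have larger degree, then $H$ has at most $2(k-2)$ edges. Otherwise it has at most $\lfloor3(k-1)/2\rfloor\le2k-4$ edges. By Lemmas~\ref{lem:mask} and~\ref{lem:count} and by~\eqref{eq:g}, these terms contribute at most $L\eps^{2k-2}\Lambda^{2k-4}=L\eps^2\delta^{2k-4}$. Summing over $k$, $r$ and $b$ proves the lemma.
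\end{proof}

\section{Detecting the Geometry}

It remains to give the tests. Call a bounded even function on $\T$ \emph{unimodal} if it is non-increasing on $[0,1/2]$. For independent uniform $x,y,z\in\T$ put
\[
\cT(f_1,f_2,f_3)=\E[f_1(x-y)f_2(y-z)f_3(z-x)]-\prod_i\int f_i=\operatorname{Cov}(f_1*f_2,f_3).
\]

\begin{lemma}\label{lem:positive}
Let $q<\infty$ and $s\ge0$. If the three functions $f_i+s\phi$ are unimodal, then $\cT(f_1,f_2,f_3)\ge cs^3$.
\end{lemma}

\begin{proof}
The convolution of two unimodal functions is unimodal, as one checks on indicators of centered arcs. So $\cT\ge0$ on unimodal functions, by Chebyshev's association inequality. Also $\cT(-\phi,-\phi,-\phi)>0$, because $\phi$ is strictly monotone in $|z|$ and $\phi*\phi$ is not constant. The claim follows by trilinearity.
\end{proof}

For a triangle $\cC$ with edges $e_1,e_2,e_3$, put $f_i(z)=P_{d-m-1}(t_{e_i}-D_{e_i}-\phi(z))$. Then
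\begin{equation}\label{eq:increment}
\Pr[\cC\subseteq G_{m+1}]-\Pr[\cC\subseteq G_m]=\E\,\cT(f_1,f_2,f_3)\ge0 .
\end{equation}

\subsection{Triangles Among Low-Weight Vertices}

\begin{proposition}\label{prop:sparse}
Let $\beta>2$. If $q<\infty$ and $d=o(\log^3n)$, or if $q=\infty$ and $d=o(\log^{3/2}n)$, then the number $X$ of triangles among the vertices of weight at most $2w_0$ distinguishes the models a.a.s.
\end{proposition}

\begin{proof}
There are a.a.s.\ $\Theta(n)$ such vertices. Their pairs satisfy $p\le p_e\le4p$ with $p=\lambda w_0^2/n$. In the IRG, $\E X=O(1)$. In the GIRG, triangles that share at most one vertex are independent. Given one triangle, another that shares an edge with it is present with probability at most $4p$. So $\operatorname{Var}X\le C\,\E X$. It therefore suffices to show that $R\to\infty$, where $Rp^3$ is the probability of a triangle whose three pairs have marginal $p$.

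If two vertices lie within half the connection radius of the third, they form a triangle. So $R\ge4^{-d}/p$, which settles $d\le\frac12\log n$. Assume $d>\frac12\log n$ from now on.

For $q=\infty$ put $\eps=1-p^{1/d}\ge c\log(n)/d$. One coordinate leaves the triangle uncut with probability $(1-\eps)^3+\eps^3$ if $\eps\le1/3$, and $\frac34(1-\eps)^2$ otherwise. Hence $R\ge\min\{1+\eps^3,9/8\}^d\to\infty$, in line with~\cite{FGKS}.

For $q<\infty$ let $P_d(t)=p$. Tilt the law of $\phi(z)$ by $\ee^{-s\phi}/\psi$, where $\psi=\E\,\ee^{-s\phi}\ge1$. Choose $s>0$ so that the tilted mean $\mu$ equals $t/d$. Since $p^{1/d}\ge c$, the Chernoff bound keeps $t/d$ away from $\min\phi$, and so $s\le C$. Under the tilted law, $P_j(y)=\ee^{sy}\psi^j\,\E[\ee^{s(S_j-y)};S_j\le y]$. The Berry--Esseen inequality, applied to intervals of length $C+\min\{1/s,\sqrt d\}$, gives
\begin{equation}\label{eq:tilt}
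P_j(y)\asymp\frac{\ee^{sy}\psi^j}{1+s\sqrt d}\qquad\text{for }d/2\le j\le d\text{ and }|y-j\mu|\le3\sqrt d .
\end{equation}
As $|t|\le Cds$, the case $j=d$ shows that $ds^2\ge c\log n$. Hence $ds^3\to\infty$.

Fix $A\ge1$ and put $m=\lceil A/s^3\rceil\le d/2$. Tilt the first $m$ coordinates of the triangle by $\ee^{-s\sum_eD_e}/\Psi^m$. By Lemma~\ref{lem:positive}, the normalizing constant satisfies
\[
\Psi=\psi^3+\cT(\ee^{-s\phi},\ee^{-s\phi},\ee^{-s\phi})\ge\psi^3(1+cs^3).
\]
Under this tilt, each $D_e$ has variance at most $m/4$ and mean $m(\mu+O(s^2))=m\mu+o(\sqrt d)$. So with probability at least $1/2$, all three satisfy $|D_e-m\mu|\le3\sqrt d$. By~\eqref{eq:increment} and~\eqref{eq:tilt},
\[
R\ge p^{-3}\,\E\prod_eP_{d-m}(t-D_e)\ge c(\Psi/\psi^3)^m\ge cA
\]
for large $n$, where $c$ does not depend on $A$. Thus $R\to\infty$.
\end{proof}

\subsection{Signed Cycles in the Core}

\begin{proposition}\label{prop:core}
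Let $\beta<3$, $d\to\infty$ and $d=o(d^*)$. Put $k=3$ if $q<\infty$ and $k=4$ if $q=\infty$. Let $X$ be the sum of $W_\cC=\prod_{e\in\cC}(\mathbf 1[e\in G]-p_e)$ over the $k$-cycles on the vertices with $1/4\le\lambda w_v^2/n\le1/2$. Then $X$ distinguishes the models a.a.s.
\end{proposition}

\begin{proof}
There are a.a.s.\ $\Theta(N)$ such vertices, and their pairs have $p_e\in[1/4,1/2]$. In the IRG, $X$ has mean $0$ and variance $O(N^k)$. In the GIRG, independence on forests gives $\E W_\cC=\Pr[\cC\subseteq G]-\prod_ep_e$. Let $\tau$ be the supremum of $|\E W_\cC|$ over $4$-cycles with arbitrary marginals in $[1/4,1/2]$.

Cycles that share at most one vertex have independent $W_\cC$. Let $\chi_e$ be the indicator of the ball of volume $p_e$. Averaging $W_\cC$ over the position of one vertex, with edges $e$ and $f$, leaves a function whose squared $L^2$-norm is at most $\sum_{\xi\ne0}\hat\chi_e(\xi)^2\hat\chi_f(\xi)^2$. By~\eqref{eq:cycle}, this is at most $\tau$. So by the Cauchy--Schwarz inequality, cycles with different vertex sets have covariance at most $\tau$. Hence
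\[
\operatorname{Var}X\le C(N^k+N^{2k-2}\tau).
\]

Let $q=\infty$. Then $\eps_e\asymp1/d$, and one coordinate cuts a whole $4$-cycle with probability $\Theta(d^{-3})$. By~\eqref{eq:survive}, $\E W_\cC\asymp d^{-2}\asymp\tau$. So $\E X\ge cN^4/d^2$, and both variances are $o((\E X)^2)$ when $d=o(N)$.

Let $q<\infty$. Every $\xi\ne0$ has at least $d$ images under signed permutations of the coordinates. So $\hat\chi_e(\xi)^2\le1/d$ by Parseval's identity, and therefore $\tau\le1/d$. For the mean, note that $|t_e|\le C\sqrt d$. With probability at least $1/2$, all three $|D_e|$ are at most $3\sqrt d$. If moreover $m\le d/2$, the local limit theorem shows that $f_i+c\phi/\sqrt d$ is unimodal for each of the functions $f_i$ in~\eqref{eq:increment}. By Lemma~\ref{lem:positive}, each such increment is at least $cd^{-3/2}$. So $\E X\ge cN^3/\sqrt d$, and both variances are $o((\E X)^2)$ when $d=o(N^3)$.

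In both cases, Chebyshev's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) follows from Proposition~\ref{prop:sparse} if $\beta>3$ or $d\le\log n$, and from Proposition~\ref{prop:core} otherwise. Part (iii) was proved in Section~\ref{sec:heavy}.

For (ii) we use Lemma~\ref{lem:weights} and~\eqref{eq:rankone}. If $\beta>3$, then a.a.s.\ Theorem~\ref{thm:max} applies with $\Lambda=C$, and Theorem~\ref{thm:finite} applies with $\Lambda=C\log n$ and $\cH_3\le\Lambda^3$. If $\beta<3$ and $q<\infty$, then a.a.s.\ Theorem~\ref{thm:finite} applies with $\Lambda=CN\log^2n$, and $\E\cH_3\le CN^3$. In each case the bound tends to $0$ in probability when $d=\omega(d^*)$.
\end{proof}

\end{document}
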